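\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear,round]{natbib}

\newtheorem{hypo}{A}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{result}[thm]{Result}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mn}{\mathscr{M}_n}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\hs}[1]{\Vert #1\Vert_{\mathrm{HS}}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\ep}{\varepsilon}

\title{Adaptive estimation of the drift for a jump diffusion:\\
a short proof under four moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary, exponentially $\beta$-mixing jump diffusion is sampled with a
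small step over a long period. We give a short proof of Schmisser's oracle
inequality for the penalised least-squares estimator of its drift. One Gaussian
integral replaces the Bernstein inequality and the chaining argument. The proof
needs neither exponential tails nor symmetry of the L\'evy measure, and it
allows every penalty constant $\kappa>1$. It also gives the bound for the
truncated estimator when the large jumps are centred. An example shows that this
condition, absent from the original statement, cannot be omitted.
\end{abstract}

\section{Introduction}

Let $(X_t)_{t\ge0}$ solve the equation
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+\xi(X_{t^-})\,dL_t,
\qquad L_t=\int_0^t\!\int_\R z\,\tilde\mu(ds,dz).
\end{equation}
Here $W$ is a Brownian motion, $\tilde\mu$ is a compensated Poisson measure with
intensity $ds\,\nu(dz)$, and $X_0$, $W$, $L$ are independent. From the values
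$X_{k\Delta}$, $k\le n+1$, one wants to recover $b$ on a compact interval $A$,
in the regime $\Delta\to0$, $n\Delta\to\infty$.

For continuous diffusions, \citet{CGR} proved an oracle inequality for a
penalised least-squares estimator. The main theorem of \citet[Theorem 4]{S}
extends it to \eqref{eq:sde} when $\nu$ has exponential tails and either $\nu$
is symmetric or $\xi$ is constant. Her Theorem 10 treats heavier tails by
discarding the large increments. (We follow the numbering and the hypotheses of
the arXiv text.) Both proofs combine a Bernstein inequality, an
$L^2$--$L^\infty$ chaining over lattices built on a localised basis, and a quoted
comparison of the empirical and stationary norms. Exponential tails are also
assumed in later work. \citet{HM} use a Bernstein inequality for independent
copies of the process, and \citet{NO} use exponential supermartingales and
$\psi_1$-chaining for neural networks. In discrete-time $\beta$-mixing
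regression, polynomial moments are known to suffice \citep{BCV}.

Our proof rests on the following inequality. If $M$ is a square integrable
martingale in $\R^d$, with brackets $[M]$ and $\langle M\rangle$, and if
$V\succeq\frac13[M]+\frac23\langle M\rangle$, then
\begin{equation}\label{eq:key}
\E\exp\big(|M|-\hs{V-I}\big)\le\exp\big(\sqrt d+\tfrac12\big).
\end{equation}
For nested models, a single random variable $\hs{V-I}$ serves for all of them,
and only its second moment is needed. This is a variance computation. The
empirical norm then has to be bounded only from below, which we do by
Chebyshev's inequality on about $\ln n$ blocks. No net, coupling or matrix
concentration theorem is used. Apart from basic stochastic calculus, the proofs
quote only the usual moment bound for stochastic integrals.

The tools behind \eqref{eq:key} are known. They are the supermartingale of
\citet{D} and the method of mixtures of \citet{PKL}, see also \citet{APS}. Their
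combination can be found in \citet[Sections 2 and 3]{CR}, and \citet{HKZ} bound
Euclidean norms by a similar Gaussian integration. Bounding a quadratic form
from below on most blocks of a sample is an idea of the small-ball method
\citep{Me}. For continuous diffusions, self-normalisation was used by
\citet{OK}. As \citet{NO} recall, the sum of the squared jumps was seen as the
obstacle to extending it. What we add is that, for linear models and a mixing
variance $d^{-1/2}$, this sum enters only through the additive term $\hs{V-I}$.

Section \ref{sec:hyp} lists the assumptions. The two theorems are stated in
Sections \ref{sec:est} and \ref{sec:trunc}, and Section \ref{sec:ex} gives two
examples. Sections \ref{sec:proofs} and \ref{sec:aux} contain the proofs.

\section{Assumptions}\label{sec:hyp}

\subsection{Assumptions on the model}

\begin{hypo}\label{A1}
The coefficients $b$, $\sigma$, $\xi$ are Lipschitz on $\R$.
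\end{hypo}

\begin{hypo}\label{A2}
We have $|\sigma|\le\sigma_0$ and $|\xi|\le\xi_0$, with $\sigma_0>0$. Moreover
$\nu(\{0\})=0$, $\int z^2\nu(dz)=1$ and $\int z^4\nu(dz)<\infty$.
\end{hypo}

Let $\beta_X(t)$ be the supremum over $s$ of the total variation distance between
the joint law of $((X_u)_{u\le s},(X_u)_{u\ge s+t})$ and the product of its two
marginals.

\begin{hypo}\label{A3}
The process $X$ is stationary, and $\beta_X(t)\le Ce^{-\lambda t}$ for some
$C,\lambda>0$. Its marginal law $\varpi$ has a density $\pi$ such that
$0<\pi_1\le\pi\le\pi_0$ on $A$.
\end{hypo}

All of this is assumed in \citet{S}. That paper also requires $\sigma$ to be
bounded from below and $b$ to be dissipative, which give the mixing property by
\citet{Ma}. We make no other use of these two conditions.

We put $v=\sigma_0^2+\xi_0^2$ and write $\E_x$ for the expectation when $X_0=x$.
Throughout, $n\ge3$ and $\Delta\le1$. The letter $C$ and the sign $\lesssim$
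stand for constants that depend only on the model, on the constants in the
assumptions and on the number $\kappa$ below. The next estimates are standard,
and are proved in Section \ref{sec:aux}.

\begin{prop}\label{prop:mom}
Under A\ref{A1} and A\ref{A2}, uniformly in $x\in A$ and $t\le1$,
\begin{gather*}
\E_x(X_t-x)^2\le(v+C\sqrt t)\,t,\qquad \E_x(X_t-x)^4\lesssim t,\\
|\E_x(X_t-x)-t\,b(x)|\lesssim t^{3/2}.
\end{gather*}
\end{prop}

\subsection{Assumptions on the approximation spaces}

\begin{hypo}\label{A4}
The spaces $S_0\subseteq S_1\subseteq\cdots\subset L^2(A)$ have finite
dimensions $D_m\ge1$. For some constant $\phi_1$, every $t\in S_m$ satisfies
$\norm{t}_\infty^2\le\phi_1D_m\norm{t}_{L^2}^2$.
\end{hypo}

Functions on $A$ are extended by zero. Unlike \citet{S}, we do not ask for a
localised basis, so trigonometric polynomials are allowed. The collection $\Mn$
is any finite non-empty set of indices that obeys the restriction of that paper:
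\begin{equation}\label{eq:dim}
D^2\le\frac{n\Delta}{\ln^2n},\qquad\text{where}\quad D=\max_{m\in\Mn}D_m .
\end{equation}

\section{Estimation of the drift}\label{sec:est}

Set
\[
Y_{k\Delta}=\frac{X_{(k+1)\Delta}-X_{k\Delta}}{\Delta},\qquad
\gamma_n(t)=\frac1n\sum_{k=1}^n\big(Y_{k\Delta}-t(X_{k\Delta})\big)^2 .
\]
Given a deterministic penalty such that
\begin{equation}\label{eq:pen}
\pen(m)\ge\kappa\,(\sigma_0^2+\xi_0^2)\frac{D_m}{n\Delta},
\end{equation}
take any measurable minimisers
\begin{equation}\label{eq:est}
\hat b_m\in\arg\min_{t\in S_m}\gamma_n(t),\qquad
\hat m\in\arg\min_{m\in\Mn}\big\{\gamma_n(\hat b_m)+\pen(m)\big\}.
\end{equation}
Let $b_A=b\one_A$, and let $b_m$ be its $L^2$ projection on $S_m$. We use the
norms
\[
\norm{t}_n^2=\frac1n\sum_{k=1}^nt^2(X_{k\Delta}),\qquad
\norm{t}_\varpi^2=\int t^2\,d\varpi=\E\norm{t}_n^2 .
\]

\begin{thm}[Risk of the adaptive estimator]\label{thm:main}
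Assume A\ref{A1}--A\ref{A4}, \eqref{eq:dim} and \eqref{eq:pen}, with $\kappa>1$.
There are constants $\Delta_0>0$ and $C$ such that, for $\Delta\le\Delta_0$,
\[
\E\norm{\hat b_{\hat m}-b_A}_n^2\le
C_\kappa\min_{m\in\Mn}\Big(\norm{b_m-b_A}_\varpi^2+\pen(m)\Big)
+C\Big(\Delta+\frac1{n\Delta}\Big),
\]
where $C_\kappa$ depends on $\kappa$ only.
\end{thm}

\begin{rem}
Since $\norm{b_m-b_A}_\varpi^2\le\pi_0\norm{b_m-b_A}_{L^2}^2$ and $\Delta\to0$,
this contains Theorem 4 of \citet{S}. Her assumption on the tails and the
symmetry of $\nu$ has been dropped, and $\kappa$ no longer depends on $\nu$.
\end{rem}

\begin{rem}
Take equality in \eqref{eq:pen}. A collection with one element gives the risk
bound for fixed $m$, up to the values of the constants. If
$\norm{b_m-b_A}_{L^2}\lesssim D_m^{-\alpha}$ and the collection contains a
dimension of order $(n\Delta)^{1/(2\alpha+1)}$, the risk is at most of order
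$(n\Delta)^{-2\alpha/(2\alpha+1)}+\Delta$.
\end{rem}

\section{Truncated estimator of the drift}\label{sec:trunc}

The second estimator of \citet{S} uses the threshold
\[
C_\Delta=\big(\sup\nolimits_A|b|+3\big)\Delta+(\sigma_0+4\xi_0)\sqrt\Delta\,\ln n .
\]
It is denoted by $\tilde b_{\tilde m}$ and is defined by \eqref{eq:est}, with
$Y_{k\Delta}$ replaced by
\[
\tilde Y_{k\Delta}=Y_{k\Delta}\,
\one_{\{|X_{(k+1)\Delta}-X_{k\Delta}|\le C_\Delta\}}\,\one_A(X_{k\Delta}).
\]

\begin{hypo}\label{A5}
For some $\beta\in[0,2)$ and $a_1\in(0,1]$, the restriction of $\nu$ to
$[-a_1,a_1]$ has an even density bounded by $C|z|^{-1-\beta}$. Moreover
$\xi\ge\xi_1>0$.
\end{hypo}

This is Assumption A6 of \citet{S} without its smoothness conditions on $\sigma$
and $\xi$. Truncation removes the large jumps but leaves their compensator in the
drift. We therefore introduce
\[
\zeta=\int_{|z|>a_1}z\,\nu(dz),\qquad b^*=b-\zeta\xi,
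\]
and define $b_A^*$ and $b_m^*$ from $b^*$ as before.

\begin{thm}[Risk of the adaptive truncated estimator]\label{thm:trunc}
Add A\ref{A5} to the hypotheses of Theorem \ref{thm:main}. There are constants
$\Delta_0>0$ and $C$ such that, for $\Delta\le\Delta_0$,
\[
\E\norm{\tilde b_{\tilde m}-b^*_A}_n^2\le
C_\kappa\min_{m\in\Mn}\Big(\norm{b^*_m-b^*_A}_\varpi^2+\pen(m)\Big)
+C\Big(\Delta^{1-\beta/2}\ln^2n+\frac1{n\Delta}\Big).
\]
\end{thm}

\begin{rem}
If $\zeta=0$, for instance if $\nu$ is symmetric, then $b^*=b$ and this is the
bound of Theorem 10 of \citet{S}. That theorem is stated with the target $b$
whatever the value of $\zeta$. In this generality it is false, as Model 2 below
shows. A bias caused by filtering asymmetric jumps is known in parametric
estimation, see \citet{AG}.
\end{rem}

\section{Examples}\label{sec:ex}

Take $b(x)=-x$, $\sigma=\xi=1$ and $A=[0,1]$, and let $S_m$ consist of the
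histograms with $2^m$ equal bins. The stationary solution is exponentially
$\beta$-mixing \citep{Ma}. Its marginal is the law of
$\int_0^\infty e^{-s}(dW_s+dL_s)$. This is a convolution with a Gaussian law, so
its density is positive and continuous.

\subsubsection*{Model 1: polynomial tails}
Let $\nu(dz)=\frac32|z|^{-6}\one_{\{|z|>1\}}dz$. This measure has no fifth
moment. Theorem \ref{thm:main} applies, so the estimator is adaptive without any
truncation.

\subsubsection*{Model 2: large jumps that are not centred}
Let $\nu=\delta_1$ and $\Delta=n^{-1/2}$. Take the largest collection allowed by
\eqref{eq:dim}, and equality in \eqref{eq:pen} with any $\kappa>0$. As $\nu$
vanishes near $0$, the hypotheses of Theorem 10 of \citet{S} hold with $\beta=0$,
and the bound stated there tends to $0$. Here $\zeta=1$. Every $S_m$ contains
$\one_A$, so the normal equations give
$\sum_k\tilde b_{\tilde m}(X_{k\Delta})=\sum_k\tilde Y_{k\Delta}$. By Jensen's
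inequality and Lemma \ref{lem:bias} below,
\[
\E\norm{\tilde b_{\tilde m}-b_A}_n^2\ge
\big(\E[\tilde Y_\Delta-b_A(X_\Delta)]\big)^2\longrightarrow\varpi(A)^2>0 .
\]

\section{Proofs}\label{sec:proofs}

Let $(\mathscr F_t)$ be the filtration generated by $X_0$, $W$ and $L$. We write
$|\cdot|$ for the Euclidean norm, $\hs{\cdot}$ for the Hilbert--Schmidt norm and
$\preceq$ for the order of symmetric matrices. The Burkholder--Davis--Gundy and
Kunita inequalities \citep[Section 4.4, Theorem 4.4.23]{Ap} are used in the
following form, in which $\int z^2\nu(dz)=1$.

\begin{result}\label{res:bdg}
Let $q\ge2$, let $H$ be predictable with $\sup_{s\le t}\E|H_s|^q\le K$, and let
$B\subseteq\R$ be a Borel set. Then
\begin{gather*}
\E\Big|\int_0^tH_s\,dW_s\Big|^q\le C_qK\,t^{q/2},\\
\E\Big|\int_0^t\!\int_BH_s\,z\,\tilde\mu(ds,dz)\Big|^q
\le C_qK\Big(t^{q/2}+t\int_B|z|^q\nu(dz)\Big).
\end{gather*}
\end{result}

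\subsection{Proof of Theorem \ref{thm:main}}

We treat both estimators at once. Let $\psi$ be a measurable function with
$|\psi(u)|\le|u|$, and put
\[
U_k=\frac{\psi(X_{(k+1)\Delta}-X_{k\Delta})}{\Delta}\one_A(X_{k\Delta}),\qquad
g(x)=\frac{\E_x\psi(X_\Delta-x)}{\Delta}\one_A(x).
\]
Let $\hat g\in S_{\hat m}$ be the estimator \eqref{eq:est} computed from the
responses $U_k$. We show that, for all $m\in\Mn$, $t\in S_m$ and
$f\in L^2(\varpi)$,
\begin{equation}\label{eq:general}
\E\norm{\hat g-f}_n^2\le
C_\kappa\big(\norm{t-f}_\varpi^2+\pen(m)+\norm{g-f}_\varpi^2\big)+\frac C{n\Delta},
\end{equation}
with constants that do not depend on $\psi$.

The theorem is the case $\psi(u)=u$, $f=b_A$, $t=b_m$. Indeed, the factor
$\one_A$ changes the contrast by a quantity free of $t$, and
$\norm{g-b_A}_\varpi^2\lesssim\Delta$ by Proposition \ref{prop:mom}.

By the triangle inequality, it is enough to prove \eqref{eq:general} for $f=g$.
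Set $\theta=\kappa^{-1/8}<1$, $w=v/\theta^2$ and $e_k=U_k-g(X_{k\Delta})$. If
$\Delta_0$ is small enough, the Markov property and Proposition \ref{prop:mom}
give
\begin{equation}\label{eq:noise}
\E(e_k\mid\mathscr F_{k\Delta})=0,\qquad
\E(e_k^2\mid\mathscr F_{k\Delta})\le w/\Delta,\qquad
\E e_k^4\lesssim\Delta^{-3}.
\end{equation}
Choose $\varphi_1,\dots,\varphi_D$ orthonormal in $L^2(\varpi)$ so that the
first $D_m$ of them span $S_m$, for each $m\in\Mn$. By A\ref{A3} and A\ref{A4},
the vector $\varphi=(\varphi_1,\dots,\varphi_D)^\top$ satisfies
\begin{equation}\label{eq:phi}
|\varphi(x)|^2=\sup_{|u|=1}\big(u^\top\varphi(x)\big)^2\le\phi_1D/\pi_1 .
\end{equation}
Let $G_q=q^{-1}\sum_{k=1}^q\varphi\varphi^\top(X_{k\Delta})$ and
$\Omega_n=\{G_n\succeq\theta^2I\}$. We need two lemmas, whose proofs follow this
one.

\begin{lem}\label{lem:mart}
Let $h_1,\dots,h_n$ be square integrable martingale differences in $\R^d$ for a
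filtration $(\mathscr G_k)$. Put
\[
M=\sum_kh_k,\qquad[M]=\sum_kh_kh_k^\top,\qquad
\langle M\rangle=\sum_k\E(h_kh_k^\top\mid\mathscr G_{k-1}).
\]
Then \eqref{eq:key} holds for every random symmetric matrix
$V\succeq\frac13[M]+\frac23\langle M\rangle$.
\end{lem}

\begin{lem}\label{lem:gram}
For all $q\ge1$, $\E\hs{G_q-I}^2\lesssim D^2/(q\Delta)$. Moreover
$\Prob(\Omega_n^c)\lesssim n^{-3}$.
\end{lem}

\paragraph{Step 1: reduction to one random variable.}
Write $\langle e,u\rangle_n=n^{-1}\sum_ke_ku(X_{k\Delta})$ and
\[
\chi_j=\sup_{u\in S_j,\ \norm{u}_n\le1}\langle e,u\rangle_n,\qquad
Z=\max_{j\in\Mn}\Big(\chi_j-\theta\sqrt{\pen(j)}\Big)_+ .
\]
The definition of $\hat g$ gives
\[
\norm{\hat g-g}_n^2+\pen(\hat m)\le
\norm{t-g}_n^2+\pen(m)+2\langle e,\hat g-t\rangle_n .
\]
Put $x=\norm{\hat g-g}_n$, $p=\sqrt{\pen(\hat m)}$, $\rho=\sqrt{x^2+p^2}$ and
$y=\norm{t-g}_n+\sqrt{\pen(m)}+Z$. We have $\hat g-t\in S_{m\vee\hat m}$ and
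$\chi_{m\vee\hat m}\le\theta p+y$. Hence
\[
\rho^2\le y^2+2(x+y)(\theta p+y)\le\theta\rho^2+3y(y+\rho),
\]
and so $x\le\rho\le6y/(1-\theta)$. Therefore
\[
\E\norm{\hat g-g}_n^2\le\frac{108}{(1-\theta)^2}
\big(\norm{t-g}_\varpi^2+\pen(m)+\E Z^2\big),
\]
and we only have to prove that $\E Z^2\lesssim1/(n\Delta)$.

\paragraph{Step 2: bound of $Z$ on $\Omega_n$.}
Take $h_k=\sqrt{\Delta/(nw)}\,e_k\,\varphi(X_{k\Delta})$ and
$\mathscr G_k=\mathscr F_{(k+1)\Delta}$. Let $M^{(d)}$ be the vector of the first
$d$ coordinates of $M=\sum_kh_k$. For $u=\sum_{i\le d}\alpha_i\varphi_i$ we have
$\langle e,u\rangle_n=\sqrt{w/(n\Delta)}\,\alpha^\top M^{(d)}$, and
$\norm{u}_n\ge\theta|\alpha|$ on $\Omega_n$. Also, \eqref{eq:pen} reads
$\theta\sqrt{\pen(j)}\ge\theta^{-2}\sqrt{wD_j/(n\Delta)}$. Thus, on $\Omega_n$,
\begin{equation}\label{eq:Z}
Z^2\le\frac{w}{\theta^2\,n\Delta}\,
\max_{d\le D}\big(|M^{(d)}|-\sqrt d/\theta\big)_+^2 .
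\end{equation}
By \eqref{eq:noise}, $\langle M\rangle\preceq G_n$, so that
\[
V:=G_n+\tfrac13\big([M]-\langle M\rangle\big)
\succeq\tfrac13[M]+\tfrac23\langle M\rangle .
\]
Let $R=\hs{V-I}$. The matrix $[M]-\langle M\rangle$ is a sum of martingale
differences, and these are orthogonal. By Lemma \ref{lem:gram},
\eqref{eq:noise}, \eqref{eq:phi} and \eqref{eq:dim},
\[
\E R^2\lesssim\E\hs{G_n-I}^2+\sum_k\E|h_k|^4\lesssim\frac{D^2}{n\Delta}\le1 .
\]
Apply Lemma \ref{lem:mart} to $M^{(d)}$ and the upper left $d\times d$ block of
$V$, whose distance to the identity is at most $R$. Since $s_+^2\le e^s$ for all
real $s$,
\begin{align*}
\E\max_{d\le D}\big(|M^{(d)}|-\sqrt d/\theta\big)_+^2
&\le2\,\E R^2+2\sum_{d\le D}\E\exp\big(|M^{(d)}|-R-\sqrt d/\theta\big)\\
&\le2\,\E R^2+2\sum_{d\ge1}e^{1/2-(1/\theta-1)\sqrt d}\ \lesssim\ 1 .
\end{align*}
With \eqref{eq:Z}, this gives $\E(Z^2\one_{\Omega_n})\lesssim1/(n\Delta)$.

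\paragraph{Step 3: bound of $Z$ on $\Omega_n^c$.}
We always have $Z^2\le n^{-1}\sum_ke_k^2$, so $\E Z^4\lesssim\Delta^{-3}$. By
the Cauchy--Schwarz inequality and Lemma \ref{lem:gram},
$\E(Z^2\one_{\Omega_n^c})\lesssim(n\Delta)^{-3/2}$. As $n\Delta\ge1$ by
\eqref{eq:dim}, this proves \eqref{eq:general}. \qed

\subsubsection{Proof of Lemma \ref{lem:mart}}

We start from the inequality of \citet{D},
\[
e^{x-x^2/6}\le1+x+x^2/3,\qquad x\in\R .
\]
It holds because $\ln(1+x+x^2/3)-x+x^2/6$ vanishes at $0$ and has derivative
$x^3/(9+9x+3x^2)$, which has the sign of $x$. For $u\in\R^d$ and
$x_k=u^\top h_k$, it yields
$\E(e^{x_k-x_k^2/6}\mid\mathscr G_{k-1})\le
\exp\big(\frac13\E(x_k^2\mid\mathscr G_{k-1})\big)$. By successive conditioning
and the hypothesis on $V$,
\[
\E\exp\big(u^\top M-\tfrac12u^\top Vu\big)\le1 .
\]
Let $s=\sqrt d$, and integrate in $u$ against the law $\mathscr N(0,s^{-1}I)$.
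We get $\E e^{Q/2}\le1$, where
\[
Q=M^\top(sI+V)^{-1}M-\ln\det(I+V/s).
\]
With $R=\hs{V-I}$, we have $0\preceq V\preceq(1+R)I$ and
\[
\ln\det(I+V/s)\le\frac{\operatorname{tr}V}{s}\le\frac{d+\sqrt d\,R}{s}=s+R .
\]
Since $a^2/c\ge2a-c$ for $c>0$, it follows that
\[
Q\ge\frac{|M|^2}{s+1+R}-(s+R)\ge2\big(|M|-R-s-\tfrac12\big).
\]
This proves \eqref{eq:key}. \qed

\subsubsection{Proof of Lemma \ref{lem:gram}}

The matrices $\Phi_k=\varphi\varphi^\top(X_{k\Delta})-I$ are centred, and
$\hs{\Phi_k}\lesssim D$ by \eqref{eq:phi}. So $\operatorname{tr}(\Phi_k\Phi_l)$
is a function of $(X_{k\Delta},X_{l\Delta})$ that is bounded by $CD^2$ and has
mean zero under $\varpi\otimes\varpi$. By A\ref{A3},
\[
\E\hs{G_q-I}^2\lesssim\frac{D^2}{q^2}\sum_{k,l\le q}e^{-\lambda|k-l|\Delta}
\lesssim\frac{D^2}{q\Delta}.
\]

For the second claim we may assume that $n$ exceeds any given constant. Define
$\delta$ by $(1-\delta)^3=\theta^2$, and put
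\[
\eta=\min(1,\lambda/10),\qquad N=\lceil\eta\ln n\rceil,\qquad
q=\lfloor n/N\rfloor .
\]
Then $Nq\ge(1-\delta)n$ and, by \eqref{eq:dim}, $q\Delta\ge D^2\ln n/(2\eta)$. In
particular $\beta_X(q\Delta)\lesssim n^{-5}$.

Cut $\{1,\dots,Nq\}$ into $N$ consecutive blocks of length $q$. Call a block bad
if the average of the $\Phi_k$ over it has Hilbert--Schmidt norm larger than
$\delta$. By stationarity, the first claim and Chebyshev's inequality, each block
is bad with probability at most $C/\ln n$.

The matrices $\varphi\varphi^\top$ are non-negative. So if at most $\delta N$
blocks are bad, the other blocks alone give $G_n\succeq(1-\delta)^3I$. Hence on
$\Omega_n^c$ there are $\ell=\lceil\delta N/2\rceil$ bad blocks whose indices
have the same parity. Such blocks are at least $q\Delta$ apart in time. We sum
over their possible positions and use the definition of $\beta_X$ at each gap:
\[
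\Prob(\Omega_n^c)\le2^N\Big[\Big(\frac C{\ln n}\Big)^{\ell}
+\ell\,\beta_X(q\Delta)\Big].
\]
Here $2^N\le2n$ and $\frac12\delta\eta\ln n\le\ell\le n$, so both terms in the
bracket are $O(n^{-4})$. \qed

\subsection{Proof of Theorem \ref{thm:trunc}}

Write $c=C_\Delta$ and $\psi(u)=u\one_{\{|u|\le c\}}$. The theorem follows from
\eqref{eq:general} with $f=b_A^*$ and $t=b_m^*$, together with the next lemma.

\begin{lem}\label{lem:bias}
Assume A\ref{A1}, A\ref{A2}, A\ref{A5} and $1/n\le\Delta\le a_1^2$. Uniformly in
$x\in A$,
\[
\big|\Delta^{-1}\E_x\psi(X_\Delta-x)-b^*(x)\big|
\lesssim\Delta^{1/2-\beta/4}\ln n .
\]
\end{lem}

\subsubsection{Proof of Lemma \ref{lem:bias}}

We compare the increment with a symmetric variable, for which $\psi$ has mean
zero. Note that $\sigma_0\sqrt\Delta\ln n\le c\lesssim\sqrt\Delta\ln n$.

\paragraph{Freezing the coefficients.}
For $\sqrt\Delta\le a\le a_1$, let
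$L_t^a=\int_0^t\int_{|z|\le a}z\,\tilde\mu(ds,dz)$. Let $X^a$ solve
\eqref{eq:sde} from $x$, with $(b^*,L^a)$ in place of $(b,L)$. Then
$X_\Delta^a-x=F^a+r^a$, where $F^a=\sigma(x)W_\Delta+\xi(x)L_\Delta^a$ is
symmetric and
\[
r^a=\int_0^\Delta b^*(X_s^a)\,ds
+\int_0^\Delta\big(\sigma(X_s^a)-\sigma(x)\big)dW_s
+\int_0^\Delta\big(\xi(X_{s^-}^a)-\xi(x)\big)dL_s^a .
\]
For fixed $q\ge2$ we have
$\Delta^{q/2}+\Delta\int_{|z|\le a}|z|^q\nu(dz)\le2\Delta a^{q-2}$. Result
\ref{res:bdg} and Gronwall's lemma, used as in Section \ref{sec:aux}, give
$\E|X_s^a-x|^q\lesssim\Delta a^{q-2}$ for $s\le\Delta$. A second use of Result
\ref{res:bdg} then gives
\begin{equation}\label{eq:r}
\E|r^a|^q\lesssim\Delta^q+(\Delta a^{q-2})^2\lesssim\Delta^2a^{2q-4}.
\end{equation}
Write $F=F^{a_1}$ and $r=r^{a_1}$. The case $q=2$ shows that
$\E r^2\lesssim\Delta^2$ and $|\E r-\Delta b^*(x)|\lesssim\Delta^{3/2}$.

By the choice of $b^*$ and pathwise uniqueness, $X=X^{a_1}$ before the first jump
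of $L$ of modulus larger than $a_1$. Hence
$|\E_x\psi(X_\Delta-x)-\E\psi(F+r)|\lesssim c\Delta$. Next,
\[
\psi(F+r)=\psi(F)+r-r\one_{\{|F|>c\}}
+(F+r)\big(\one_{\{|F+r|\le c\}}-\one_{\{|F|\le c\}}\big).
\]
The last term vanishes outside $B=\{\,||F|-c|\le|r|\,\}$, and its modulus is at
most $c+|r|$. As $\E\psi(F)=0$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:bias}
|\E_x\psi(X_\Delta-x)-\Delta b^*(x)|\lesssim
c\Delta+\Delta\sqrt{\Prob(|F|>c)+\Prob(B)}+c\,\Prob(B).
\end{equation}

\paragraph{Bound of $\Prob(|F|>c)$.}
Let $J$ be the largest modulus of a jump of $L^{a_1}$ on $[0,\Delta]$, with $J=0$
if there is none. By symmetry, the jumps with modulus in $(a,a_1]$ have
compensator zero. So $(F,r)=(F^a,r^a)$ on $\{J\le a\}$.

Let $a_*$ be the number of the form $2^{-j}a_1$ that lies in
$[\sqrt\Delta,2\sqrt\Delta)$, and let $u=2/(\sigma_0\sqrt\Delta)$. Since $ua_*$
is bounded,
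\[
\ln\E e^{uF^{a_*}}=\frac{u^2\sigma^2(x)\Delta}2
+\Delta\int_{|z|\le a_*}\big(e^{u\xi(x)z}-1-u\xi(x)z\big)\nu(dz)
\lesssim u^2\Delta\lesssim1 .
\]
As $uc/2\ge\ln n$, Markov's inequality and symmetry give
\begin{equation}\label{eq:small}
\Prob(|F|>c/2,\ J\le a_*)\lesssim1/n\le\Delta .
\end{equation}
Therefore
\begin{equation}\label{eq:tail}
\Prob(|F|>c)\lesssim\Delta+\Delta\int_{a_*}^{a_1}z^{-1-\beta}dz
\lesssim\Delta^{1-\beta/2}\ln n .
\end{equation}

\paragraph{Bound of $\Prob(B)$.}
On $B$, either $|F|>c/2$ or $|r|\ge c/2$. By \eqref{eq:small},
\[
\Prob(B,\ J\le a_*)\lesssim\Delta+\E r^2/c^2\lesssim\Delta .
\]
Now let $a=2^{-j}a_1>a_*$ and $\nu_a=\nu(a/2<|z|\le a)$. Scales with $\nu_a=0$
can be ignored. We can write $F=F'+\xi(x)(z_1+\dots+z_K)$ with independent
$F',K,z_1,z_2,\dots$, where $K$ counts the jumps with modulus in $(a/2,a]$. We
have $\Prob(K\ge1)\le\Delta\nu_a$, and $z_1$ has a density bounded by
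$Ca^{-1-\beta}/\nu_a$. Integrating first in $z_1$ and using $\xi(x)\ge\xi_1$, we
obtain
\[
\Prob\big(K\ge1,\ ||F|-c|\le h\big)\lesssim\Delta a^{-1-\beta}h,\qquad h>0 .
\]
Take $\ep=1/2-\beta/4$, $h=a^{2-\ep}$ and $q=1+4/\ep$. By \eqref{eq:r} and
$a\ge\sqrt\Delta$,
\begin{align*}
\Prob(B,\ a/2<J\le a)&\lesssim\Delta a^{-1-\beta}h+\Prob(|r^a|>h)\\
&\lesssim\Delta a^{\ep-\beta/2}+\Delta^2a^{\ep}
\ \lesssim\ \Delta^{1-\beta/4}a^\ep .
\end{align*}
The sum over $j$ is geometric, so $\Prob(B)\lesssim\Delta^{1-\beta/4}$. With
\eqref{eq:tail}, this shows that the right-hand side of \eqref{eq:bias} is at
most $C\Delta^{3/2-\beta/4}\ln n$. \qed

\section{Auxiliary proofs}\label{sec:aux}

\subsection{Proof of Proposition \ref{prop:mom}}

Write $X_t-x=\Gamma_t+N_t$, where $\Gamma_t=\int_0^tb(X_s)\,ds$ and $N$ is the
martingale part. The It\^o isometry gives $\E_xN_t^2\le vt$, and Result
\ref{res:bdg} gives $\E_xN_t^4\lesssim t$. Since $b$ is Lipschitz and $A$ is
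bounded, $|\Gamma_t|\le C\int_0^t(1+|N_s|+|\Gamma_s|)\,ds$. Gronwall's lemma,
applied to each path, yields
\[
|\Gamma_t|\lesssim\int_0^t(1+|N_s|)\,ds .
\]
Hence $(\E_x\Gamma_t^4)^{1/4}\lesssim t$, and the first two bounds follow from
Minkowski's inequality. Finally,
\[
|\E_x(X_t-x)-t\,b(x)|\le\int_0^t\E_x|b(X_s)-b(x)|\,ds\lesssim t^{3/2},
\]
which is the third bound. \qed

\end{document}
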